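# Linearization problem for infinite subgroups of the plane Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linearizable infinite subgroups of the plane Cremona group over any perfect field. Over an algebraically closed field of characteristic zero, this removes the finiteness assumption from the theorem of Pinardin, Sarikyan and Yasinsky. Over such a field we also determine all stably linearizable infinite subgroups.

## 1. The linearization problem: earlier work and new results

### 1.1. Finite and infinite subgroups

Consider the birational maps
$$(x,y)\mapsto(x,\zeta y^{\pm1}),$$
where $\zeta$ runs over the complex roots of unity of odd order. Any finitely many of them generate a finite group which is *linearizable*, that is, conjugate in the Cremona group $\mathrm{Cr}_2(\mathbb C)$ to a subgroup of $\mathrm{PGL}_3(\mathbb C)$. Yet no single birational map linearizes all of them (Lemma 5.2). So the linearization problem for infinite groups does not reduce to the finite case.

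For finite groups over an algebraically closed field of characteristic zero, the problem was solved by Pinardin, Sarikyan and Yasinsky [PSY], building on Dolgachev and Iskovskikh [DI]. Cheltsov, Tschinkel and Zhang then classified finite group actions on the plane and on del Pezzo surfaces up to birational equivalence [CTZ1, CTZ2].

For infinite groups, Blanc and Déserti showed that infinite cyclic subgroups of bounded degree in $\mathrm{Cr}_2(\mathbb C)$ are linearizable [BD]. Infinite maximal algebraic subgroups were classified over $\mathbb C$ in [B], over $\mathbb R$ in [RZ], and over perfect fields in [SZ]. These lists do not say which subgroups of the maximal ones are linearizable.

### 1.2. Stable linearization

A subgroup $G\subset \mathrm{Cr}_2(k)$ is *stably linearizable* if there is an equivariant birational map
$$\mathbb P^2\times\mathbb P^a\dashrightarrow\mathbb P^N\times\mathbb P^b,$$
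where $G$ acts trivially on $\mathbb P^a$ and $\mathbb P^b$, and by automorphisms on $\mathbb P^N$. If one can take $b=0$, we say that $G$ is *linearizable in* $\mathrm{Cr}_N(k)$.

Popov considered stable linearizability of algebraic subgroups in [Po]. For finite groups, obstructions were studied by Prokhorov [Pr], and stable linearizations were constructed in [LPR, HT, TZ].

### 1.3. Classification of linearizable actions

Let $k$ be a perfect field. A subgroup $G\subset\mathrm{Cr}_2(k)$ is *bounded* if its elements have bounded degree. Linearizable groups are bounded. A bounded group can be regularized on a $G$-Mori fibre space $S$ (Section 2), and we write $\mathbf G$ for its Zariski closure in $\mathrm{Aut}(S)$.

An *orbit* is an orbit of $\Pi=G\times\mathrm{Gal}(\bar k/k)$ on $\bar k$-points. A *fixed point* of $G$ is an orbit of length one. Invariant curves and divisors are understood to be defined over $k$.

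Suppose that $S=\mathbb F_n$, and that $G$ preserves a ruling $\pi\colon S\to B=\mathbb P^1$ and a section $\Sigma$ with $\Sigma^2=-n$. This is automatic for $n>0$. Then $S\setminus\Sigma$ is the total space of $L=\mathcal O(n)$, and
$$\mathbf G\subset H^0(B,L)\rtimes\mathrm{Aut}(L).$$
Here $H^0(B,L)$ acts by translations, and $\mathrm{Aut}(L)$ is the group of linear lifts of automorphisms of $B$. We use the following notation:

- $\rho$ is the projection to $\mathrm{Aut}(L)$;
- $W=\mathbf G\cap H^0(B,L)$, taken scheme-theoretically;
- $d$ is the greatest common divisor of the lengths of the finite orbits on $B$, with $d=0$ if there are none.

We will see that $d\in\{0,1,2\}$. Consider the following condition.

**(H)** *There is an invariant divisor $D$ of degree $1-n$ on $B$ such that $W\subset\Lambda=H^0(B,L(D))$, and the push-out of $1\to W\to\mathbf G\to\rho(\mathbf G)\to1$ along $W\subset\Lambda$ splits.*

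**Main Theorem.** *Let $k$ be a perfect field and $G\subset\mathrm{Cr}_2(k)$ an infinite subgroup. If $G$ is unbounded, it is not linearizable. Otherwise, regularize $G$ on any $G$-Mori fibre space $S$. Then $G$ is linearizable if and only if $(S,G)$ appears in the following table.*

| $K_S^2$ | Surface $S$ | Condition on $G$ | Reference |
|---|---|---|---|
| | **$G$-conic bundles** | | |
| 8 | $\mathbb F_n$, $n>0$ | (H) | Theorem 5.1 |
| 8 | $\mathbb F_0$ | one ruling has an invariant section of square $0$, and (H) holds | Theorem 5.1 |
| 6 | two singular fibres | a fixed point on $S$ | Proposition 4.1 |
| | **$G$-del Pezzo surfaces** | | |
| 8 | a quadric | a fixed point on $S$ | Proposition 4.1 |
| 9 | $\mathbb P^2$ | none | |

*In characteristic zero, $W$ is a vector space of binary forms of degree $n$, and (H) holds exactly in the following cases:*

1. *$W=0$ and $n\equiv1\pmod d$, which for $d=0$ means $n=1$;*
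2. *$\dim W=1$ and $G$ has a fixed point on $B$;*
3. *$\dim W=2$ and the forms in $W$ have a common factor of degree $n-1$.*

Together with [PSY], this decides linearizability for **every** subgroup of $\mathrm{Cr}_2(k)$ when $k$ is algebraically closed of characteristic zero.

Our second result solves the stable problem for infinite groups. Put $\mathrm D_\infty=\{y\mapsto sy^{\pm1}\}$ and $\mathrm{Aff}=\{y\mapsto cy+t\}$. We write $\mathrm D_m$ for the dihedral group of order $2m$ and $\mathrm V_4$ for the Klein four-group.

**Stable Theorem.** *Let $k$ be algebraically closed of characteristic zero, and let $G\subset\mathrm{Cr}_2(k)$ be infinite and not linearizable. Then $G$ is stably linearizable if and only if it is bounded and its closure is conjugate to one of the following groups acting on $\mathbb P^1\times\mathbb P^1$. Here $\Gamma\subset\mathrm{PGL}_2(k)$ is finite, and $\gamma\in\Gamma$, $s\in k^*$, $t\in k$, $\varepsilon=\pm1$ are arbitrary.*

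| | Group | Conditions |
|---|---|---|
| (a) | $(\gamma x,\ sy)$ | $\Gamma$ contains $\mathrm V_4$ |
| (b) | $(\gamma x,\ sy^{\chi(\gamma)})$ | $\Gamma$ contains no $\mathrm V_4$, and $\chi\colon\Gamma\to\{\pm1\}$ is a surjective character |
| (c) | $(\gamma x,\ \chi(\gamma)y+t)$ | $\Gamma$ is not cyclic, and $\chi\colon\Gamma\to k^*$ is a character |
| (d) | a closed subgroup of $\mathrm D_m\times\mathrm{Aff}$ | $m\geq3$ is odd, and the group maps onto $\mathrm D_m$ and contains $1\times\mathbb G_a$ |
| (e) | $(sx^{\varepsilon},\ \varepsilon y+t)$ | |
| (f) | $1\times \mathrm D_\infty$ or $1\times\mathrm{PGL}_2$ | |

*The groups (a)–(e) are linearizable in $\mathrm{Cr}_3(k)$. The groups (f) are not linearizable in any $\mathrm{Cr}_N(k)$, $N\geq2$.*

So over such a field, an infinite subgroup of $\mathrm{Cr}_2(k)$ that becomes linearizable after adding variables does so after adding one. If its closure is connected, none is needed.

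We prove nothing new about finite groups, and we do not treat imperfect fields. In particular, we do not extend the Stable Theorem to all subgroups. That would require deciding the binary dihedral actions on conic bundles from [Pr], which our methods do not reach.

Section 2 recalls the equivariant minimal model and Sarkisov programs, and Section 3 collects facts on group actions. The Main Theorem is proved in Sections 4 and 5, and the Stable Theorem in Section 6. The parity obstruction of Lemma 5.2 and the use of orbit lengths to pass between Hirzebruch surfaces come from [PSY, §6], where the latter idea is traced to Cheltsov.

## 2. Rational $G$-surfaces

Throughout, $k$ is perfect and $\bar S=S_{\bar k}$.

### 2.1. Regularization

A *$G$-Mori fibre space* is a smooth projective rational surface $S$ with a faithful action of $G$, having finite image in $\mathrm{GL}(\mathrm{Pic}\,\bar S)$, of one of two kinds:

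- a *$G$-del Pezzo surface*: $-K_S$ is ample and $\mathrm{rk}\,\mathrm{Pic}(\bar S)^\Pi=1$;
- a *$G$-conic bundle*: there is an equivariant conic bundle $S\to B=\mathbb P^1$ and $\mathrm{rk}\,\mathrm{Pic}(\bar S)^\Pi=2$.

Every bounded group acts on such a model. Indeed, by [LU, Corollary 3.12] it acts regularly on a smooth projective model. For an ample class $A$ on that model, the numbers $g^*A\cdot A$ are bounded. By the Hodge index theorem, $G$ then acts on the geometric Picard group through a finite group. Hence the equivariant minimal model program applies.

Since $G$ fixes an ample class on $S$, its closure $\mathbf G$ is a smooth linear algebraic group. Since $S(k)\neq\varnothing$, a $G$-del Pezzo surface of degree $9$ is $\mathbb P^2$, one of degree $8$ is a quadric, and a $G$-conic bundle without singular fibres is some $\mathbb F_n$.

**Lemma 2.1.** *Let $G$ lie in linear algebraic groups of automorphisms of smooth projective varieties $X$ and $X'$, and let $\varphi\colon X\dashrightarrow X'$ be birational and $G$-equivariant. Then $\varphi$ identifies the two closures of $G$. It restricts to an equivariant isomorphism between dense open sets that are invariant under these closures.*

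*Proof.* The closure of $G$ in $\mathrm{Aut}(X)\times\mathrm{Aut}(X')$ preserves the closed graph of $\varphi$. A subgroup scheme acting trivially on one variety therefore acts trivially on the other. So both projections of this closure are closed immersions. The largest open sets between which $\varphi$ is an isomorphism are invariant. ∎

### 2.2. The Sarkisov program

The following theorem is due to Iskovskikh [I]. For possibly infinite groups, see [SZ, §7] or [ESS, §2].

**Theorem 2.2.** *An equivariant birational map between $G$-Mori fibre spaces is a composition of equivariant isomorphisms and links of the following kinds.*

1. *Elementary transformations of a conic bundle. One blows up a finite orbit which lies in smooth fibres and has at most one point in each of them, and then contracts the strict transforms of these fibres.*
2. *Links joining the two equivariant extremal contractions of a del Pezzo surface $Y$ of invariant Picard rank $2$.*

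The second kind includes the change of ruling on $\mathbb F_0$, which we call a *switch*. Del Pezzo surfaces of degree at most $5$ have finite automorphism groups. So for infinite $G$ we always have $K_Y^2\geq6$.

### 2.3. Conic bundles with singular fibres

The next lemma is classical for finite groups.

**Lemma 2.3.** *Let $S$ be a $G$-conic bundle with $r\geq1$ singular geometric fibres. Then $r\geq2$, and every action of $\mathbb G_a$ on $\bar S$ is trivial. If $r=2$, then $\Pi$ exchanges two disjoint sections of square $-1$, whose contraction is a $G$-del Pezzo quadric.*

*Proof.* The surface $\bar S$ is a nontrivial blow-up of a Hirzebruch surface, so it has a section $C$ with $C^2=-m<0$. As the invariant Picard rank is $2$, the components of any singular fibre are exchanged by some element of $\Pi$. Thus $C$ has a translate $C'\neq C$.

Suppose that $C$ and $C'$ meet different components in exactly $e$ fibres. Modulo the class of a fibre, $C-C'$ is a sum of $e$ disjoint $(-1)$-curves. Hence $(C-C')^2=-e$, and
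$$r\geq e=2m+2\,C\cdot C'\geq2.$$

An action of $\mathbb G_a$ preserves all negative curves. So it fixes two points of the base, and then two points of a general fibre. It is therefore trivial.

If $r=2$, then $m=1$, $C\cdot C'=0$ and $e=2$. This holds for any two distinct translates of $C$, so there are exactly two. Contracting them gives a surface of degree $8$ and invariant Picard rank $1$. ∎

## 3. Group theory

### 3.1. Subgroups of $\mathrm{PGL}_2$

**Lemma 3.1.** *Let $H$ be the closure of a subgroup of $\mathrm{PGL}_2(k)$. Over $\bar k$, up to conjugation, one of the following holds:*

1. *$H$ is finite;*
2. *$H=\mathbb G_m$ or $H=\mathrm D_\infty$;*
3. *$\mathbb G_a\subset H\subset\mathrm{Aff}$;*
4. *$H=\mathrm{PGL}_2$.*

*We have $d=0$ in case (4), and $d\in\{1,2\}$ otherwise. For infinite $H$, we have $d=1$ if and only if there is a fixed point.*

*Proof.* A proper smooth connected subgroup is solvable, so it is trivial, $\mathbb G_m$, $\mathbb G_a$ or $\mathrm{Aff}$. Taking normalizers gives the list.

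The union of the finite orbits consists of two points in case (2), one point in case (3), and no points in case (4). In case (1), pull back a nonzero rational $1$-form from $\mathbb P^1/H$. Its divisor is invariant of degree $-2$, so $d$ divides $2$. ∎

Over an algebraically closed field of characteristic zero, Klein's classification gives more. A finite subgroup has $d=1$ exactly when it contains no $\mathrm V_4$, that is, when it is cyclic or $\mathrm D_m$ with $m$ odd.

### 3.2. Hilbert's Theorem 90

**Lemma 3.2.** *Let a finite group $\Gamma$ act faithfully on $B=\mathbb P^1$. Every $\Gamma$-equivariant torsor over $B$ under $\mathbb G_m$ or $\mathrm{Aff}$ has an equivariant rational section. In particular, an equivariant bundle of affine lines is equivariantly birational over $B$ to $B\times\mathbb A^1$, with trivial action on $\mathbb A^1$.*

*Proof.* The generic fibre descends to a torsor over $k(B)^\Gamma$. That torsor is trivial by the multiplicative and additive forms of Hilbert's Theorem 90. ∎

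### 3.3. Fixed loci

In this subsection, $k$ is algebraically closed of characteristic zero. Let $X\dashrightarrow X'$ be a rational map of smooth projective varieties, equivariant under a linear algebraic group $H$.

**Proposition 3.3** (Kollár–Szabó, [RY, Proposition A.2]). *If $H$ is diagonalizable and fixes a point of $X$, then it fixes a point of $X'$.*

Their blow-up argument also gives the following variant.

**Lemma 3.4.** *Let $z\in H$ be a central involution acting nontrivially on $X$. If $H$ preserves an irreducible component of $X^z$, then it preserves an irreducible component of $X'^z$.*

*Proof.* Blow up the invariant component. Since $z$ acts by $-1$ on its normal bundle, it fixes the resulting divisor $E$ pointwise. The map to $X'$ is defined at the generic point of $E$. The closure of the image of $E$ is irreducible and invariant, and it lies in a unique component of the smooth locus $X'^z$. ∎

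## 4. $G$-del Pezzo surfaces and conic bundles with singular fibres

From now on $G$ is infinite and bounded, so $k$ is infinite.

**Proposition 4.1.** *A $G$-Mori fibre space is linearizable if and only if it is one of the following:*

1. *$\mathbb P^2$;*
2. *a $G$-del Pezzo quadric with a fixed point;*
3. *a conic bundle of degree $6$ with a fixed point;*
4. *a Hirzebruch surface joined to $\mathbb F_1$ by elementary transformations and switches.*

We first compare cases (2) and (3).

**Lemma 4.2.** *Let $S$ be a $G$-conic bundle of degree $6$, and let $S\to Q$ be the contraction of Lemma 2.3. The following are equivalent:*

- *(i) each singular fibre is invariant;*
- *(ii) $S$ has a fixed point;*
- *(iii) $Q$ has a fixed point.*

*Proof.* The node of an invariant singular fibre is a fixed point, so (i) implies (ii). Clearly (ii) implies (iii).

The singular fibres map to a quadrilateral of lines on $\bar Q=\mathbb P^1\times\mathbb P^1$. Two of its vertices are the images of the contracted sections, and the other two are the images of the nodes. Let $p\in Q$ be a fixed point.

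If $p$ were off the quadrilateral, a subgroup of finite index in $G$ would fix three points on each factor, and $G$ would be finite. The point $p$ cannot lie on exactly one side, because $\Pi$ exchanges the rulings. It is not the image of a contracted section, because $\Pi$ exchanges these. So $p$ is the image of a node, which gives (i). ∎

*Proof of Proposition 4.1.* A quadric is linearized by projection from a fixed point, and $\mathbb F_1$ by contraction of its negative section. With Lemma 4.2, this proves sufficiency.

For necessity, by Theorem 2.2 it is enough to check that a link starting in the list ends in the list. Recall that $K_Y^2\geq6$.

On $\mathbb P^2$, one can blow up an orbit of length $1$, $2$ or $3$. The link ends respectively on $\mathbb F_1$, on a quadric, or on $\mathbb P^2$. In the second case, the line through the two points is contracted to a fixed point.

On a quadric, one can blow up an orbit of length $1$ or $2$. The link ends on $\mathbb P^2$ or on a conic bundle of degree $6$. The latter has a fixed point by Lemma 4.2.

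On a conic bundle of degree $6$, elementary transformations preserve condition (i) of Lemma 4.2. The only other link is the contraction to $Q$.

On a Hirzebruch surface, the only links are elementary transformations, the switch on $\mathbb F_0$, and the contraction $\mathbb F_1\to\mathbb P^2$. ∎

## 5. Linearization of infinite groups acting on Hirzebruch surfaces

### 5.1. The criterion

**Theorem 5.1.** *Let $S=\mathbb F_n$ be a $G$-conic bundle.*

1. *If $n=0$ and $G$ has a fixed point on neither factor, then $G$ is not linearizable.*
2. *Otherwise, choose any ruling with an invariant section $\Sigma$ of square $-n$. Then $G$ is linearizable if and only if (H) holds.*

We begin with an obstruction that does not require an invariant section.

**Lemma 5.2.** *If $G$ is linearizable, then $n\equiv1\pmod d$ for every ruling of $S$.*

*Proof.* We use Proposition 4.1. If $d=0$, then $S$ has no finite orbits. So it admits no elementary transformations, and $n=1$.

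Suppose that $d=2$ and $n$ is even. Then all finite orbits on $S$ have even length. An elementary transformation centred at an orbit of even length $\ell$ preserves the parity of $n$. A finite orbit on the new surface either avoids the modified fibres or maps onto an orbit of length $\ell$ on the base. So all finite orbits still have even length. A switch does not change the surface. Hence $\mathbb F_1$ is never reached. ∎

Now fix $\pi$ and $\Sigma$, and let $H$ be the image of $\mathbf G$ in $\mathrm{Aut}(B)$.

**Lemma 5.3.** *Assume that $d\neq0$ and $n\equiv1\pmod d$. Let $R\subset H^0(B,L)\rtimes\mathrm{Aut}(L)$ be a closed subgroup that $\rho$ maps isomorphically onto $\rho(\mathbf G)$. Then $S\setminus\Sigma\to B$ has an $R$-equivariant rational section.*

*Proof.* The scheme-theoretic kernel $M$ of $R\to H$ embeds in the group $\mathbb G_m$ of homotheties of $L$.

Suppose that $M\neq1$. Then $M$ is diagonalizable and acts on each fibre of $S\setminus\Sigma$ by affine maps with nontrivial linear part. Its fixed scheme has one reduced point in each fibre and is a section. This section is $R$-invariant because $M$ is normal.

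Suppose that $M=1$, so that $R\simeq H$. If $H$ is finite, apply Lemma 3.2.

The case $H_{\bar k}=\mathrm D_\infty$ cannot occur. Indeed, the weights of its torus on the fibres $L_0$ and $L_\infty$ differ by $n$, up to sign. They are also opposite, since an element exchanging $0$ and $\infty$ inverts the torus. So $n$ would be even while $d=2$.

In the remaining cases of Lemma 3.1, the group $R$ is transitive on a dense open set $U\subset B$. The scheme-theoretic stabilizer $R_u$ of a point $u\in U(k)$ embeds in $\mathbb G_m$. Hence it fixes a $k$-point $v$ of the affine line over $u$. The map $U=R/R_u\to S\setminus\Sigma$, $r\mapsto rv$, is the required section. ∎

**Proposition 5.4.** *If (H) holds, then $G$ is linearizable.*

*Proof.* Condition (H) gives $n\equiv1\pmod d$. If $d=0$, then $S=\mathbb F_1$. Assume that $d\neq0$.

The elementary transformation centred at the points of $\Sigma$ over an orbit $\Omega\subset B$ replaces $L$ by $L(\Omega)$. It changes neither $\mathbf G$ nor $W$, and $\Lambda$ stays the same if we replace $D$ by $D-\Omega$. So we may assume that $D\leq0$.

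Then $\Lambda\subset H^0(B,L)$, and the push-out in (H) is the subgroup $\Lambda\mathbf G\subset\mathrm{Aut}(S)$. By assumption $\Lambda\mathbf G=\Lambda\rtimes R$. Lemma 5.3 gives an $R$-equivariant rational section.

Subtracting this section defines a birational map from $S$ to the total space of $L(D)$. It commutes with translations and conjugates $R$ to $\rho(R)$. Since $\deg L(D)=1$, it conjugates $\mathbf G$ into
$$H^0(B,L(D))\rtimes\mathrm{Aut}(L(D))=\mathrm{Aut}(\mathbb F_1).\qquad∎$$

For the converse, we show that switches can be avoided.

**Lemma 5.5.** *If $W$ is nontrivial and $G$ is linearizable, then $S$ is equivariantly birational to $\mathbb F_1$ over $B$. Under this map, $\Sigma$ corresponds to the negative section.*

*Proof.* The only geometric point of the generic fibre fixed by $W$ is the one on $\Sigma$. Thus $\Sigma$ is the only invariant section, and the second claim follows from the first.

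Take a shortest chain of elementary transformations and switches from $S$ to $\mathbb F_1$. We may assume that it contains a switch. The first switch occurs on a surface $S'=B\times B'$ which is birational to $S$ over $B$. As $W$ acts only on $B'$, the section $\Sigma$ becomes $B\times\{\infty\}$. In particular, $\infty\in B'$ is a fixed point.

It suffices to find a fixed point $b\in B$. The elementary transformation over $B$ centred at $(b,\infty)$ then gives $\mathbb F_1$.

If $H$ is infinite, Lemma 5.2 applied to $S'$ gives $d=1$. Then Lemma 3.1 provides $b$.

If $H$ is finite, the image of $\mathbf G$ in $\mathrm{Aut}(B')$ is infinite. It fixes $\infty$ and contains the nontrivial unipotent group scheme $W$, so it contains $\mathbb G_a$ by Lemma 3.1. Hence all finite orbits on $S'$ lie in $B\times\{\infty\}$. By minimality of the chain, the link after the switch is an elementary transformation over $B'$. Its centre lies in the single fibre $B\times\{\infty\}$, so it is one point $(b,\infty)$. ∎

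*Proof of Theorem 5.1.* In case (1), one of the two projections of $G$ is infinite. It has $d\neq1$ by Lemma 3.1, so Lemma 5.2 applies.

In case (2), sufficiency is Proposition 5.4. Suppose that $G$ is linearizable. If $W$ is trivial, then (H) says only that $n\equiv1\pmod d$, which is Lemma 5.2.

Otherwise, apply Lemma 5.5. The line bundle $L_1=\mathcal O(1)$ attached to $\mathbb F_1$ is equivariantly isomorphic to $L$ at the generic point of $B$. So $L_1=L(D)$ for an invariant divisor $D$ of degree $1-n$. From $\mathbf G\subset\Lambda\rtimes\mathrm{Aut}(L_1)$ we get $W\subset\Lambda$. The push-out is $\Lambda\mathbf G=\Lambda\rtimes\rho(\mathbf G)$, which splits. ∎

### 5.2. Characteristic zero

**Corollary 5.6.** *In characteristic zero, (H) holds exactly in cases (1)–(3) of the Main Theorem.*

*Proof.* We first show that the splitting is automatic. Let $E=U\rtimes R_0$ be a Levi decomposition of the push-out. The group $U/\Lambda$ is a unipotent subgroup of $\mathrm{Aut}(L)$, so it has dimension at most one. Choose an $R_0$-stable complement $\mathfrak n$ to $\Lambda$ in $\mathrm{Lie}\,U$. Then $\exp(\mathfrak n)\rtimes R_0$ is a complement to $\Lambda$ in $E$.

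It remains to decide when $D$ exists. We have $\dim\Lambda=2$, so necessarily $\dim W\leq2$.

- If $W=0$, we need only an invariant divisor of degree $1-n$.
- If $W=kw$, we need $\mathrm{div}(w)+D$ to be an effective invariant divisor of degree one, that is, a fixed point.
- If $\dim W=2$, we need $W=\Lambda$. Equivalently, the base divisor of $W$ has degree $n-1$ and equals $-D$. ∎

The Main Theorem follows from Proposition 4.1, Theorem 5.1 and Corollary 5.6.

**Example 5.7.** In characteristic $p\geq3$ the splitting condition cannot be dropped. The group of Witt vectors of length two acts on $\mathbb F_{p-1}$ by
$$(x,y)\mapsto\Big(x+a,\ y+b-\sum_{0<i<p}\tfrac1p\tbinom pi x^ia^{p-i}\Big).$$
Here $W$ is a line and $x=\infty$ is a fixed point. But the group has elements of order $p^2$, and $\mathrm{PGL}_3(k)$ has none.

## 6. Stable linearization of infinite groups

In this section, $k$ is algebraically closed of characteristic zero. Conjugation by a fixed birational map preserves boundedness, so stably linearizable groups are bounded. By Lemma 2.1, we may and do assume that $G=\mathbf G$.

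### 6.1. Constructions

**Proposition 6.1.** *The groups (a)–(f) are stably linearizable and not linearizable. The groups (a)–(e) are linearizable in $\mathrm{Cr}_3(k)$.*

*Proof.* In cases (a), (b), (e) and (f), one ruling has $d\neq1$, so Lemma 5.2 applies. In cases (c) and (d), we have $\dim W=1$ and there is no fixed point on the base. Hence none of the groups is linearizable.

The groups (f) are stably linearizable with $N=1$. For the others, we add a variable $u$ on which $G$ acts trivially. Let $B$ be the $x$-line.

*Case (e).* The map
$$(x,y,u)\mapsto[\,1:y-u:x:x(y+u)\,]$$
is birational. The maps $x\mapsto sx$ and $y\mapsto y+t$ become linear. The involution $(1/x,-y)$ becomes $[z_0:z_1:z_2:z_3]\mapsto[z_2:-z_3:z_0:-z_1]$.

*Case (d).* For odd $m$, the group $\mathrm D_m$ lifts isomorphically to $\mathrm{GL}_2$, with diagonal rotations and antidiagonal reflections. Apply Lemma 3.2 to $\mathcal O(-1)$. It shows that $B\times\mathbb A^1$ is equivariantly birational to this representation, whose coordinates we call $(p,q)$. Then $G$ acts on $(p,q,y)$ by affine maps.

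*Case (b).* We need coordinates $(p,q)$ on $B\times\mathbb A^1$ in which $\ker\chi$ is diagonal and the rest of $\Gamma$ is antidiagonal. For $\Gamma=\mathrm D_m$ we have just found them. Otherwise $\Gamma$ is generated by $x\mapsto\zeta x$, of even order $2m$. Put $p=x+ux^{m+1}$ and $q=x-ux^{m+1}$. The generator then acts by $(p,q)\mapsto(\zeta q,\zeta p)$.

Now use the birational map
$$(p,q,y)\mapsto[\,1:y:p:qy\,].$$
Elements with $\chi=1$ become diagonal. An element $(\alpha q,\beta p,s/y)$ becomes $[z_0:z_1:z_2:z_3]\mapsto[z_1:sz_0:\alpha z_3:\beta sz_2]$.

*Cases (a) and (c).* Let $(\gamma,\eta)\in\Gamma\times\mathrm{Aff}$ act on $\mathrm{PGL}_2\subset\mathbb P^3$ by $g\mapsto\gamma g\eta^{-1}$. This action is linear.

The map $g\mapsto g(\infty)$ is a $\Gamma$-equivariant $\mathrm{Aff}$-torsor over $B$. By Lemma 3.2, it has an equivariant rational section $x\mapsto g_x$. Write $g=g_x\alpha^{-1}$ with $\alpha(\xi)=v\xi+y$. In the birational coordinates $(x,y,v)$ on $\mathbb P^3$, the element $(\gamma,\ y\mapsto cy+t)$ acts by
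$$(x,y,v)\mapsto(\gamma x,\ cy+t,\ cv).$$

In case (a), the function $u=v/y$ is invariant. In case (c), take $u=v/f(x)$, where $f\neq0$ satisfies $f(\gamma x)=\chi(\gamma)f(x)$. Such an $f$ exists by Lemma 3.2. ∎

### 6.2. Dominant fixed components

For the rest of the section, assume that $G$ is not linearizable. Fix a $G$-Mori fibre space $S$ and an equivariant birational map
$$\Phi\colon S\times\mathbb P^a\dashrightarrow\mathbb P(V)\times\mathbb P^b,\qquad\dim\mathbb P(V)=N.$$
Corresponding general points have the same stabilizer.

Call a component $Z$ of the fixed locus of an element $h\in G$ *dominant* if $G\cdot Z$ is dense. Such a component meets every nonempty invariant open set. By Lemma 2.1, the map $\Phi$ therefore matches the dominant components on $S$ with those on $\mathbb P(V)$. It preserves their codimensions and the eigenvalues of $h$ on their normal spaces.

**Lemma 6.2.** *We have $N=1$ if and only if $G$ is of type (f). If $N\geq2$ and $h\neq1$ is semisimple, then the following hold on $S$.*

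1. *The element $h$ has at most one dominant fixed curve. Such a curve is rational and corresponds to a hyperplane.*
2. *The element $h$ has at most two dominant isolated fixed points. If it has two, it acts on the tangent planes at these points by scalars.*

*Proof.* The components of $\mathbb P(V)^h$ are the projectivized eigenspaces of $h$. Two of them can be hyperplanes only if $N=1$. A curve corresponding to a hyperplane is unirational, hence rational. This proves (1). It also gives $N=1$ in case (f), since $(x,1/y)$ has two dominant fixed curves.

If there is a dominant isolated fixed point, then $G$ has a dense orbit on $S$. If $N=2$, it would have a dense orbit on $\mathbb P^2$ with the same stabilizer, and would be linearizable. So $N\geq3$. If there are $e\geq2$ such points, counting dimensions of eigenspaces gives $e(N-1)\leq N+1$. Hence $e=2$ and $N=3$. Then $h$ has just two eigenspaces, so its normal action is scalar. This proves (2).

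Finally, let $N=1$. Restricting $\Phi$ to a general slice $S\times\{\mathrm{pt}\}$ gives an equivariant map $\psi\colon S\dashrightarrow\mathbb P^1$ that is injective on general orbits. These orbits are curves. Let $q\colon S\dashrightarrow\mathbb P^1$ be the rational quotient by $G$. Then $(q,\psi)$ is birational and conjugates $G$ into $1\times\mathrm{PGL}_2$. Since $G$ is not linearizable, it has no fixed point. So it is of type (f) by Lemma 3.1. ∎

From now on we assume $N\geq2$.

### 6.3. Groups containing $\mathbb G_a$

Suppose that $G$ contains $\mathbb G_a$. Then $S$ is $\mathbb P^1\times\mathbb P^1$ or $\mathbb F_n$ with $n\geq2$. Indeed, Lemma 2.3 excludes singular fibres, and del Pezzo surfaces of degree at most $6$ have no nontrivial action of $\mathbb G_a$. The del Pezzo surface of degree $7$ never has invariant Picard rank one.

**Lemma 6.3.** *The identity component $G^\circ$ is solvable.*

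*Proof.* Otherwise there is a nontrivial homomorphism $\mathrm{SL}_2\to G$, and $V$ is an $\mathrm{SL}_2$-module. Let $V_m$ be the space of binary forms of degree $m$.

General orbits have dimension three in $\mathbb P(V_m)$ for $m\geq3$, and in $\mathbb P(V_i\oplus V_j)$ for $i,j\in\{1,2\}$. They have dimension at most two in $\mathbb P(V)$. Hence $V$ is $V_1\oplus k^j$ with $j\geq1$, or $V_2\oplus k^j$ with $j\geq0$. The general stabilizer is then $\mathbb G_a$, a maximal torus, or the normalizer of a maximal torus.

On $\mathbb F_n$ with $n\geq2$, the general stabilizer is $\mathbb G_a\rtimes\mu_n$. On $\mathbb P^1\times\mathbb P^1$ it is a Borel subgroup, unless the action is diagonal up to conjugation. So the action is diagonal. A general element of the torus then has two dominant fixed points, $(0,\infty)$ and $(\infty,0)$, with tangent eigenvalues $\lambda\neq\lambda^{-1}$. This contradicts Lemma 6.2. ∎

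**Proposition 6.4.** *If the unipotent radical $U$ of $G$ is nontrivial, then $G$ is of type (c), (d) or (e).*

*Proof.* We first arrange that $W\neq0$. Let $S=\mathbb P^1\times\mathbb P^1$. If $U$ acted nontrivially on both factors, $G$ would fix the unique fixed point of $U$ and would be linearizable. So we may take $U=W=1\times\mathbb G_a$.

Let $S=\mathbb F_n$ with $n\geq2$. If $W=0$, then $U$ acts nontrivially on $B$. Then $d=1$ and $G$ is linearizable by Corollary 5.6. So again $W\neq0$.

Suppose that $\dim W\geq2$, and let $\delta$ be the degree of the moving part of $W$. A general $w\in W$ fixes pointwise the $\delta$ distinct fibres over its moving zeros. Their products with $\mathbb P^a$ meet the open set on which $\Phi$ is an isomorphism. But the fixed locus of a unipotent element on $\mathbb P(V)$ is irreducible. Hence $\delta=1$, and $G$ is linearizable by Corollary 5.6. This is a contradiction.

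Thus $W=kw$. By the same corollary, $G$ has no fixed point on $B$. So $U$ acts trivially on $B$, and $U=W$. Write $G=W\rtimes R$ with $R$ reductive.

The group $R$ fixes a point of the affine space of sections disjoint from $\Sigma$. Take it as the origin, and replace $L$ by the trivial bundle $L(-\mathrm{div}\,w)$. We obtain
$$W=1\times\mathbb G_a,\qquad R\subset\mathrm{PGL}_2\times\mathbb G_m,$$
acting on $S=\mathbb P^1\times\mathbb P^1$. By Lemmas 3.1 and 6.3, the image of $G$ in $\mathrm{Aut}(B)$ is $\mathrm D_\infty$ or a finite non-cyclic group $\Gamma$.

Suppose that the image is $\mathrm D_\infty$. Consider any element $h=(s/x,cy)$ of $R$. If $c=1$, it has two dominant fixed curves, which is impossible. Otherwise it has two dominant fixed points with tangent eigenvalues $-1$ and $c$. So $c=-1$ by Lemma 6.2. Such elements generate $R$, and hence $G$ is of type (e).

Suppose that the image is $\Gamma$. If $R\to\Gamma$ is injective, then $G$ is of type (c). Otherwise $R$ contains a central element $h=(x,cy)$ with $c\neq1$. Its fixed curve $y=0$ is dominant. Hence $\mathbb P(V)^h$ consists of a hyperplane and a point. Since $N\geq2$, the group $R$ fixes that point.

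If $\Gamma$ contained $\mathrm V_4$, its preimage in $R$ would be diagonalizable, with a fixed point on $\mathbb P(V)$ and none on $S$. This contradicts Proposition 3.3. So $G$ is of type (d). ∎

### 6.4. Groups whose identity component is a torus

**Lemma 6.5.** *The group $G^\circ$ is not a torus of dimension two.*

*Proof.* Otherwise we may identify the dense orbit with $T=G^\circ$. Then $G=T\rtimes F$ for a finite group $F\subset\mathrm{GL}_2(\mathbb Z)$. Every fixed component meeting $T$ is dominant.

On $T$, the element $-1$ has four fixed points, an element of order three has three fixed points, and $\mathrm{diag}(1,-1)$ has two fixed curves. Lemma 6.2 excludes all of these.

Hence $F\cap\mathrm{SL}_2(\mathbb Z)=1$. Up to conjugation, $F$ is trivial or generated by $(x,y)\mapsto(y,x)$. So $G$ is linearizable, a contradiction. ∎

Now let $T=G^\circ=\mathbb G_m$. Resolve the rational quotient by $T$ and run the relative minimal model program. We may then assume that $S\to B$ is a $G$-conic bundle on which $T$ acts fibrewise. The image $\Gamma$ of $G$ in $\mathrm{Aut}(B)$ is finite.

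The torus fixes pointwise two disjoint sections $\Sigma_0$ and $\Sigma_\infty$, with normal weights $1$ and $-1$. Let $\chi\colon G\to\{\pm1\}$ describe the action of $G$ on this pair. Let $z$ be the involution in $T$. It is central in $G$.

An element of $\ker\chi$ acting trivially on $B$ has the form $y\mapsto f(x)y$. Some power of it lies in $T$, so $f$ is constant. Thus the kernel of $G\to\Gamma$ is either $T$, or is generated by $T$ and an involution $y\mapsto f(x)/y$.

**Lemma 6.6.** *The conic bundle $S\to B$ has no singular fibres.*

*Proof.* Suppose that it has some. The components of each singular fibre are exchanged by an element of $G$. Therefore $\Sigma_0$ and $\Sigma_\infty$ meet different components, and $\chi$ is nontrivial on the stabilizer of each node. Since the normal weights are $\pm1$, the components of $S^z$ are $\Sigma_0$, $\Sigma_\infty$ and the nodes.

The locus $\mathbb P(V)^z$ has exactly two components. Let $\psi\colon G\to\{\pm1\}$ describe the action on them. By Lemma 3.4, the character $\psi$ is trivial on $\ker\chi$ and on the stabilizer of a node. These two subgroups generate $G$, so $\psi$ is trivial.

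Lemma 3.4 applied to $\Phi^{-1}$ now shows that $G$ preserves a component of $S^z$. This component must be a node. In particular, $\Gamma$ fixes a point of $B$ and is cyclic.

We claim that there are at most two singular fibres. If the kernel of $G\to\Gamma$ is $T$, each singular fibre has a nontrivial stabilizer in the cyclic group $\Gamma$, and the claim follows.

Otherwise, take an involution $h\notin T$ in that kernel. It exchanges the components of every singular fibre. Its horizontal fixed curve is therefore a smooth double cover of $B$, ramified over every singular fibre. This curve is dominant, hence rational by Lemma 6.2. The claim follows from the Hurwitz formula.

By Lemma 2.3, the surface $S$ has degree $6$. It has a fixed point, so $G$ is linearizable by Proposition 4.1. This is a contradiction. ∎

**Proposition 6.7.** *If $G^\circ=\mathbb G_m$, then $G$ is of type (a) or (b).*

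*Proof.* By Lemma 6.6, we have $S=\mathbb F_n$.

Suppose that $\chi$ is trivial. Then we may assume that $G\subset\mathrm{Aut}(L)$, and $W=0$. By Corollary 5.6, $d=2$ and $n$ is even. Twisting $L$ by an invariant divisor of degree $-n$ gives $G=\Gamma\times\mathbb G_m$. This is type (a).

Suppose that $\chi$ is nontrivial. The squares of $\Sigma_0$ and $\Sigma_\infty$ are both equal and opposite, so $n=0$ and $G\subset\Gamma\times \mathrm D_\infty$. By Lemma 6.2, $G$ does not contain $(x,1/y)$. Hence $\chi$ factors through $\Gamma$, and $G$ consists of the maps $(\gamma x,sy^{\chi(\gamma)})$.

It remains to exclude $\mathrm V_4\subset\Gamma$. In that case $\Gamma$ is $\mathrm S_4$ or $\mathrm D_m$ with $m$ even, since $\chi$ is surjective. These groups are generated by their Klein four-subgroups, so $\chi$ is nontrivial on one of them. In suitable coordinates, $G$ then contains the group $A\simeq(\mathbb Z/2)^3$ generated by
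$$z=(x,-y),\qquad z'=(-x,y),\qquad(1/x,1/y).$$

A subgroup of order four in $A$ fixes a point of $S$ only if it acts unfaithfully on both factors. So $\langle z,z'\rangle$ is the only such subgroup with a fixed point.

On the other hand, commutators of lifts to $\mathrm{GL}(V)$ define an alternating form on the three-dimensional $\mathbb F_2$-vector space $A$. Its radical contains a nontrivial element. The three subgroups of order four containing that element have commuting lifts, so each fixes a point of $\mathbb P(V)$. This contradicts Proposition 3.3. ∎

*Proof of the Stable Theorem.* Proposition 6.1 gives sufficiency and the linearizations in $\mathrm{Cr}_3(k)$. Lemma 6.2 treats the case $N=1$ and proves the last assertion about (f).

If $N\geq2$, then $G^\circ$ is solvable by Lemma 6.3. Either its unipotent radical is nontrivial, or it is a torus of dimension two or one. These cases are covered by Proposition 6.4, Lemma 6.5 and Proposition 6.7. ∎
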